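# A short proof of the Noether inequality for 3-folds of general type

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Chen proved that $K^3\ge \frac23(2p_g-7)$ on every smooth complex projective 3-fold whose canonical divisor $K$ is ample. We give a short elementary proof, which yields the sharp bound $K^3\ge\frac23(2p_g-5)$. The hard case, that of a canonical pencil, follows from the non-negativity of the sectional genus of one fixed component of $|K|$. The method also gives the sharp bound for all minimal 3-folds of general type.

## Introduction

Noether's inequality $K_S^2\ge 2p_g(S)-4$ bounds the geography of minimal surfaces of general type from below. It prompted the following question of M. Reid.

**Question 1.** *How small can $K_X^3$ be, in terms of $p_g(X)$, for a minimal 3-fold $X$ of general type?*

Kobayashi [Kob] found smooth canonically polarized 3-folds, with $p_g$ arbitrarily large, on the line
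$$K_X^3=\tfrac23\,(2p_g(X)-5).\tag{0.1}$$
The main result of M. Chen's paper [Ch1] is that $K_X^3\ge\frac23(2p_g(X)-7)$ for all smooth canonically polarized 3-folds. He later replaced $7$ by $5$ in [Ch2]. The purpose of this note is to give a simple proof of the stronger statement.

**Theorem 2.** *Every smooth complex projective 3-fold $X$ with $K_X$ ample satisfies*
$$K_X^3\ge \tfrac23\,(2p_g(X)-5).$$

This bound was extended to smooth minimal 3-folds in [CCZ], to Gorenstein ones in [CC], and to all minimal 3-folds in [Ch3], [CCJ1], [CCJ2] and [CHJ]. The main difficulty is a canonical pencil of surfaces $F$ with $K_F^2=1$. The case $p_g(F)=1$ has been handled by a study of the bicanonical map. For $p_g(F)=2$ there are several methods:

- [Ch1] resolves the base locus of $|K_X+F_1+F_2|$ and compares discrepancies with multiplicities.
- [Ch2] lists the singularities of the canonical curves of $F$ and constructs embedded resolutions.
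- [CCZ] and [CHJ] count pluricanonical sections, using a theorem on the systems $|K_F+\lceil\varepsilon D\rceil|$ for canonical curves $D$ and $\varepsilon>\frac3{10}$.
- [CCJ1] uses log canonical thresholds and weak positivity of direct images.

Our argument needs none of these and makes no use of $p_g(F)$. Write $K_X\equiv bF+Z$. Some component $T$ of $Z$ has $K_X\cdot F\cdot T=1$. Its sectional genus is non-negative, which gives $3K_X^2\cdot T\ge b-2$, and this settles the case (Proposition 3.3). The whole proof of Theorem 2, in Sections 2 and 3, uses only resolution of singularities and textbook facts on curves and surfaces.

In Section 4 we apply the same computation to $K+F$ on a suitable model. This reproves the general inequality, together with the known refinements below.

**Theorem 3.** *Every minimal 3-fold $X$ of general type satisfies $K_X^3\ge\frac23(2p_g-5)$, where $p_g=p_g(X)$. If $p_g\ge2$ and $\phi_1$ is the canonical map, the following also hold.*

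(1) *If $\dim\phi_1(X)=3$, then $K_X^3\ge 2p_g-6$.*

(2) *If $X$ is canonically fibred by curves of genus at least $3$ and $p_g\ge4$, then $K_X^3\ge2p_g-4$.*

(3) *If $X$ is canonically fibred by surfaces with minimal model $F_0$, then $K_X^3\ge \frac{(p_g-1)^3}{p_g^2}K_{F_0}^2$. If moreover $K_{F_0}^2=p_g(F_0)=1$, then $K_X^3\ge2p_g-6$.*

Section 5 checks that this contains the other inequalities stated in the introduction of [Ch1].

*Remark 4.* The contribution here is the method of proof, and several ingredients are borrowed.

- The division into cases and Proposition 3.1 are due to Kobayashi.
- Lemmas 2.1 and 2.3 are standard.
- Lemma 2.4 and Proposition 3.2 follow [CCJ1, Proposition 2.9 and Theorems 4.1, 4.2]. We replace the extension theorem used there (see [CCJ1, Corollary 2.3]) by adjunction.
- The closest precursors of Proposition 3.3 are [Ch1, Proposition 5.1] and [CCJ1, Theorem 4.7]. The first applies adjunction to the curves cut on $Z$ by a member of $|4K_X|$ and obtains the slope $\frac{22}{21}$. The second bounds the contribution of $T$ by weak positivity.
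- The model in Lemma 4.1 is the absolute version of [CHJ, Proposition 3.1].
- Proposition 4.4 shortens the bicanonical argument of [Ch1, Proposition 3.4].

The points that appear to be new are the use of the sectional genus of $T$ and its application to the nef divisor $K+F$.

## 1. Preliminaries

### 1.1 Conventions

Varieties are projective over $\mathbb C$. A 3-fold is *minimal* if it is $\mathbb Q$-factorial and terminal and its canonical divisor is nef. A terminal 3-fold has finitely many singular points. Divisors have integer coefficients unless they are called $\mathbb Q$-divisors. We write $\sim$, $\sim_{\mathbb Q}$ and $\equiv$ for linear, $\mathbb Q$-linear and numerical equivalence.

Two elementary facts about a nef $\mathbb Q$-divisor $A$ will be used without comment.

(a) If $D$ and $D'$ are effective divisors with no common component on a $\mathbb Q$-factorial 3-fold, then $A^2\cdot D\ge0$ and $A\cdot D\cdot D'\ge0$.

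(b) If $B$ is nef and $A-B$ is numerically equivalent to an effective $\mathbb Q$-divisor on an $n$-fold, then $A^n\ge B^n$.

### 1.2 Vanishing theorem

We need only the following case of Kawamata–Viehweg vanishing [KMM, §1-2]. For Theorem 2 it is applied only on a smooth surface.

*If $Y$ is terminal and $N$ is a nef and big $\mathbb Q$-Cartier Weil divisor, then $H^i(Y,K_Y+N)=0$ for $i>0$.*

### 1.3 Set up for the canonical map

Let $X$ be a minimal 3-fold of general type with $p_g=p_g(X)\ge2$. Choose a resolution $\pi:X'\to X$ such that
$$|K_{X'}|=|M|+Z',$$
where $|M|$ is free and $Z'$ is the fixed part. Put $Z=\pi_*Z'$. Let $f:X'\to W$ be the fibration in the Stein factorization of the morphism defined by $|M|$. Recall that a non-degenerate $d$-fold in $\mathbb P^{r-1}$ has degree at least $r-d$.

If $\dim W\ge2$, a general member $S_1\in|M|$ is smooth and irreducible. It is of general type, since $K_{S_1}=(K_{X'}+M)|_{S_1}$ is big.

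If $\dim W=2$, then $X$ is *canonically fibred by curves*. In this case $M|_{S_1}\equiv aC$, where $C$ is a general fibre of $f$ and $a\ge p_g-2$.

If $\dim W=1$, then $X$ is *canonically fibred by surfaces*. A general fibre of $f$ is of general type and has positive geometric genus. Let $F_0$ be its minimal model and $F$ its image in $X$. Then
$$K_X\equiv bF+Z,\qquad b\ge p_g-1.\tag{1.1}$$
Two general choices of $F$ are distinct, numerically equivalent prime divisors, and neither is a component of $Z$.

## 2. Four simple lemmas

**Lemma 2.1.** *Let $T$ be a prime divisor on a $\mathbb Q$-factorial terminal 3-fold $Y$. Let $S$ be the minimal resolution of the normalization $\overline T$ of $T$, and let $\nu:S\to Y$ be the induced morphism. Then*
$$\nu^*(K_Y+T)\sim_{\mathbb Q}K_S+\Delta$$
*for an effective $\mathbb Q$-divisor $\Delta$.*

*Proof.* Away from the finitely many singular points of $Y$, the sheaf $\omega_T=\mathcal O_Y(K_Y+T)|_T$ is invertible. Its pull-back to $\overline T$ is $\mathcal O(K_{\overline T}+D)$, where $D\ge0$ is the conductor. So the formula holds for some $\Delta$ whose push-forward to $\overline T$ is $D$.

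If a curve $E$ is contracted by $S\to\overline T$, then $\Delta\cdot E=-K_S\cdot E\le0$, because the resolution is minimal. The negativity lemma [KM, Lemma 3.39] gives $\Delta\ge0$. ∎

**Lemma 2.2.** *Let $X$ be a minimal 3-fold with $K_X\equiv bT+Z$, where $b>0$, $Z\ge0$, and $T$ is a prime divisor not contained in $Z$. If $T$ is birational to a minimal surface $S_0$ of general type, then*
$$K_X^3\ge\frac{b^3}{(b+1)^2}\,K_{S_0}^2 .$$

*Proof.* Take $\nu:S\to X$ as in Lemma 2.1 and put $L=\nu^*K_X$. Pulling back $(1+\frac1b)K_X\equiv K_X+T+\frac1bZ$ gives
$$(1+\tfrac1b)L\equiv K_S+\Delta+\tfrac1b\nu^*Z .$$
The right side is the pull-back of $K_{S_0}$ plus an effective $\mathbb Q$-divisor. Hence $(1+\frac1b)^2L^2\ge K_{S_0}^2$. Finally, $K_X^3\ge bK_X^2\cdot T=bL^2$. ∎

The next lemma says that the sectional genus of $(T,A|_T)$ is non-negative.

**Lemma 2.3.** *If $T$ is a prime divisor and $A$ is an ample divisor on a smooth 3-fold $X$, then*
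$$(K_X+T+A)\cdot A\cdot T\ge-2 .$$

*Proof.* Take $\nu:S\to X$ as in Lemma 2.1. The divisor $L=\nu^*A$ is nef and big, and the left side is at least $(K_S+L)\cdot L$. This number is positive if $p_g(S)>0$. If $p_g(S)=0$, then $\chi(\mathcal O_S)\le1$, and vanishing and Riemann–Roch give
$$0\le h^0(K_S+L)=\chi(\mathcal O_S)+\tfrac12(K_S+L)\cdot L\le 1+\tfrac12(K_S+L)\cdot L .\qquad∎$$

**Lemma 2.4.** *Let $S$ be a minimal surface of general type with $K_S\equiv nC+G$, where $n\ge1$, $C$ is an irreducible curve with $C^2\ge0$, and $G$ is an effective divisor. Then $K_S^2\ge\frac83(n-1)$. If $n\ge4$ and $p_a(C)\ge3$, then $K_S^2\ge4n$.*

*Proof.* Since $K_S$ and $C$ are nef, we have $K_S^2\ge nK_S\cdot C\ge n^2C^2$. If $C^2>0$ or $K_S\cdot C\ge4$, then $K_S^2\ge\min\{n^2,4n\}$, and both assertions follow.

Otherwise $C^2=0$, and $K_S\cdot C$ is even, positive and less than $4$. So $G\cdot C=K_S\cdot C=2$ and $p_a(C)=2$. We claim that each component $\Gamma$ of $G$ satisfies
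$$3K_S\cdot\Gamma\ge(n-4)\,C\cdot\Gamma .$$
This is clear if $C\cdot\Gamma=0$. If $C\cdot \Gamma>0$, then $\Gamma$ has multiplicity $m\le2$ in $G$, and
$$(3K_S-nC)\cdot\Gamma=(2K_S+G)\cdot\Gamma\ge m(K_S+\Gamma)\cdot\Gamma\ge-4\ge-4\,C\cdot\Gamma .$$
Summing over $G$ gives $3K_S\cdot G\ge2(n-4)$. Thus $K_S^2=2n+K_S\cdot G\ge\frac83(n-1)$. ∎

## 3. Proof of Theorem 2

We use the notation of 1.3. The first two cases hold for every minimal 3-fold of general type.

**The first case** is that of a generically finite canonical map.

**Proposition 3.1.** *If $\dim W=3$, then $K_X^3\ge2p_g-6$.*

*Proof.* Two general members of $|M|$ meet in a smooth irreducible curve $\Gamma$. The divisor $D=M|_\Gamma$ has $h^0(D)\ge p_g-2$. It is special, since $K_\Gamma\sim3D+Z'|_\Gamma$. By Clifford's theorem,
$$K_X^3\ge M^3=\deg D\ge2(p_g-3).\qquad∎$$

**The second case** is that of a canonical fibration by curves.

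**Proposition 3.2.** *If $\dim W=2$, then $K_X^3\ge\frac23(2p_g-5)$. If also $g(C)\ge3$ and $p_g\ge4$, then $K_X^3\ge2p_g-4$.*

*Proof.* Let $S_0$ be the minimal model of $S_1$. Lemma 2.2, applied to $K_X\sim\pi_*S_1+Z$, gives $4K_X^3\ge K_{S_0}^2$. By adjunction,
$$K_{S_1}\sim(2M+Z')|_{S_1}\equiv2aC+Z'|_{S_1}.$$
Push this relation forward to $S_0$. The image of $C$ has non-negative self-intersection and arithmetic genus at least $g(C)$. So Lemma 2.4 applies with $n=2a\ge2p_g-4$, and it gives both bounds. ∎

**The last case** is that of a canonical pencil.

**Proposition 3.3.** *Suppose that $X$ is smooth, $K_X$ is ample, $p_g\ge3$ and $\dim W=1$. Then $K_X^3\ge\frac23(2p_g-3)$.*

*Proof.* Write $K=K_X\equiv bF+Z$ as in (1.1), so that $b\ge p_g-1\ge2$. It suffices to show that $K^3\ge\frac13(4b-2)$.

If $K^2\cdot F\ge2$, then $K^3\ge2b$ and we are done. So assume that
$$1=K^2\cdot F=b\,K\cdot F^2+K\cdot F\cdot Z .$$
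Both intersection numbers on the right are non-negative integers. As $b\ge2$, we get $K\cdot F\cdot Z=1$. Each component of $Z$ contributes a non-negative integer to this number. Hence $Z=T+Z_1$, where $T$ is a prime divisor with $K\cdot F\cdot T=1$, and $Z_1\ge0$ does not contain $T$. It follows that
$$K^2\cdot T=K\cdot(bF+T+Z_1)\cdot T\ge b+K\cdot T^2 .$$
Lemma 2.3 with $A=K$ now gives
$$-2\le2K^2\cdot T+K\cdot T^2\le3K^2\cdot T-b .$$
Therefore
$$K^3\ge b\,K^2\cdot F+K^2\cdot T\ge b+\tfrac13(b-2).\qquad∎$$

Theorem 2 is trivial for $p_g\le2$. For $p_g\ge3$ it follows from Propositions 3.1–3.3. In the first case one has $p_g\ge4$, so that $2p_g-6\ge\frac23(2p_g-5)$. This completes the proof of Theorem 2.

## 4. Inequalities for arbitrary minimal 3-folds

For Theorem 3 only canonical pencils remain, so we assume $\dim W=1$ in the next four statements. Intersection numbers on $X$ need not be integers now. We recover the integrality used in Proposition 3.3 by changing the model. From here on, $F$ denotes a general fibre on the new model.

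**Lemma 4.1.** *There is a $\mathbb Q$-factorial terminal 3-fold $Y$, birational to $X$, on which the pencil is a morphism $Y\to W$ and $N=K_Y+F$ is nef. The general fibre $F$ is a smooth minimal surface, $N|_F\sim K_F$, and*
$$K_X^3\ge N^3-3K_F^2 .\tag{4.1}$$

*Proof.* Suppose $g(W)>0$. Since $X$ has rational singularities, the map from $X$ to the Jacobian of $W$ is a morphism. So we may take $Y=X$.

Suppose $W=\mathbb P^1$, and let $F_1,F_2$ be general fibres of $f$. The pair $(X',\frac12(F_1+F_2))$ is terminal and its log canonical divisor is big. Running its minimal model program, we reach a $\mathbb Q$-factorial $Y$ on which $K_Y+\frac12(F_1+F_2)$ is nef. Neither $F_i$ is contracted, because $F_1\sim F_2$. Hence the pair remains terminal [KM, Corollaries 3.42, 3.43].

If $F_1$ and $F_2$ met on $Y$, they would share a curve, being $\mathbb Q$-Cartier. Blowing up this curve would give a divisor of discrepancy at most $1-\frac12-\frac12=0$, which is impossible. So they are disjoint and the pencil is free.

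In both cases $F$ avoids the singular points of $Y$. Thus $F$ is smooth and $K_F\sim N|_F$ is nef. For $1\le j\le m$, the divisor $mK_Y+jF$ restricts to $mK_F$ on $F$. The restriction sequences therefore give
$$h^0(mK_X)=h^0(mK_Y)\ge h^0(mN)-m\,h^0(mK_F).$$
Divide by $m^3/6$ and let $m\to\infty$ through sufficiently divisible integers to obtain (4.1). ∎

The following lemma replaces Lemma 2.3 for $\mathbb Q$-divisors.

**Lemma 4.2.** *Let $h:S\to W$ be a fibration of a smooth surface over a smooth curve, with connected general fibre $C$. If $L$ is a nef $\mathbb Q$-divisor with $L\cdot C=1$, then $(K_S+L)\cdot L\ge-2$.*

*Proof.* Suppose $g(C)\ge1$. The bundle $h_*\omega_{S/W}$ has positive rank and non-negative degree [BHPV, Theorem III.18.2]. Riemann–Roch on $W$ then shows that $|K_S+2C|\ne\emptyset$. Hence $K_S\cdot L\ge-2$, which suffices.

Suppose $g(C)=0$. If a fibre contains a $(-1)$-curve $E$, let $\tau:S\to S'$ contract it. The $\mathbb Q$-divisor $L'=\tau_*L$ satisfies the same hypotheses. Put $e=L\cdot E$, so that $0\le e\le L\cdot C=1$. Then
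$$(K_S+L)\cdot L=(K_{S'}+L')\cdot L'+e-e^2\ge(K_{S'}+L')\cdot L' .$$
We may therefore assume that $h$ is a $\mathbb P^1$-bundle. Now $K_S+2L$ has degree zero on $C$, so it is numerically a multiple of $C$ and has square zero. This gives
$$(K_S+L)\cdot L=-\tfrac14K_S^2=2g(W)-2\ge-2 .\qquad∎$$

**Proposition 4.3.** *If $K_F^2=1$, then $K_X^3\ge\frac23(2p_g-5)$.*

*Proof.* We have $N\equiv(b+1)F+Z_Y$, where $Z_Y$ is the fixed part of $|K_Y|$. Thus $K_F\cdot Z_Y|_F=1$. Since $Y$ is smooth along $F$, each component of $Z_Y$ contributes a non-negative integer to this number. So some component $T$ has multiplicity one in $Z_Y$ and satisfies $N\cdot F\cdot T=1$. As in Proposition 3.3,
$$N^2\cdot T\ge b+1+N\cdot T^2 .$$

Take $\nu:S\to Y$ as in Lemma 2.1 and put $L=\nu^*N$. A general fibre of $S\to W$ has $L$-degree one. Its components are numerically equivalent and have integral $L$-degree, so it is connected. Lemmas 4.2 and 2.1 give
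$$-2\le(K_Y+T+N)\cdot N\cdot T=2N^2\cdot T-1+N\cdot T^2\le3N^2\cdot T-b-2 .$$
Hence $N^3\ge b+1+N^2\cdot T\ge\frac43b+1$. By (4.1) and (1.1),
$$K_X^3\ge\tfrac43b-2\ge\tfrac23(2p_g-5).\qquad∎$$

The next proposition is needed only for the last assertion of Theorem 3(3).

**Proposition 4.4.** *If $K_F^2=p_g(F)=1$, then $K_X^3\ge2p_g-6$.*

*Proof.* By [Cat], $q(F)=0$, and $|2K_F|$ is a free net defining a morphism $F\to\mathbb P^2$ of degree $4$.

The sheaves $R^if_*\omega_{X'}$ are torsion free [Kol]. So $f_*\omega_{X'}$ is a line bundle with $p_g$ independent sections, $R^1f_*\omega_{X'}=0$, and $R^2f_*\omega_{X'}=\omega_W$. The Leray spectral sequence gives
$$-\chi(\mathcal O_X)=\chi(\omega_{X'})=\deg f_*\omega_{X'}\ge p_g-1.$$
Reid's plurigenus formula [R, Corollary 10.3] then yields
$$h^0(2K_X)\ge\tfrac12K_X^3-3\chi(\mathcal O_X)\ge\tfrac12K_X^3+3p_g-3 .\tag{4.2}$$

Since $H^1(Y,2N-F)=H^1(Y,K_Y+N)=0$, the restriction $H^0(2N)\to H^0(2K_F)$ is surjective. In particular $h^0(2N)\ge h^0(2K_X)+3$. The map $\Phi$ defined by $|2N|$ restricts to the bicanonical morphism on $F$. The canonical map factors through $\Phi$, is non-constant and contracts $F$. So $\Phi$ is generically finite, of degree at least $4$, and
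$$8N^3\ge4\,(h^0(2N)-3)\ge4\,h^0(2K_X).$$
With (4.1) and (4.2), this gives $2K_X^3+6\ge\frac12K_X^3+3p_g-3$, which is the assertion. ∎

*Proof of Theorem 3.* Parts (1) and (2) are contained in Propositions 3.1 and 3.2. Part (3) follows from Lemma 2.2, applied to (1.1), and from Proposition 4.4.

For the main inequality we may assume $p_g\ge3$. Propositions 3.1, 3.2 and 4.3 leave only pencils with $K_{F_0}^2\ge2$. For these, part (3) gives $K_X^3\ge2(p_g-1)^3/p_g^2$. This bound exceeds $2p_g-6$, which suffices for $p_g\ge4$. For $p_g=3$ it equals $\frac{16}9>\frac23$. ∎

## 5. An appendix

We compare Theorem 3 with the remaining statements in the introduction of [Ch1], numbered as in the arXiv version.

Parts (1) and (2) of [Ch1, Theorem 3] follow at once, since $\frac23(2p_g-5)\ge p_g-2$ for $p_g\ge4$. Part (3) there involves $k=\lfloor\frac12(p_g-2)\rfloor\ge4$. It follows from our part (3) and the inequalities
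$$\frac{(p_g-1)^3}{p_g^2}\ge\frac{k^2}{(k+1)^2}(p_g-1),\qquad 2p_g-6\ge\frac{6k}{3k+4}\Bigl(p_g-\frac53\Bigr).$$
These amount to $p_g\ge k+1$ and $p_g\ge k+3$ respectively.

Parts (1) and (2) of [Ch1, Theorem 5] also follow from Theorem 3, because $K_{F_0}^2=1$ forces $p_g(F_0)\le2$. Part (3) there concerns Gorenstein minimal 3-folds with $K_X^3<\frac2{21}(11p_g-16)$. As $K_X^3$ is then a positive even integer, Theorem 3 shows that none exist unless $p_g=4$. That value has to be excluded from the statement: a double cover of $\mathbb P^3$ branched along a smooth surface of degree $10$ is smooth and has $p_g=4$ and $K^3=2$.
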